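\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\meas}{\mathcal{M}}
\newcommand{\MTX}{\meas_T(X)}
\newcommand{\MTeX}{\meas^e_T(X)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dirac}{\hat\delta}
\DeclareMathOperator{\err}{err}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Vague specification and density of ergodic measures]{A short proof that vague specification implies density of ergodic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bulda\u{g}, Jacelon, and Kwietniak that every invariant measure of a surjective topological dynamical system $(X,T)$ with the vague specification property is a weak$^*$ limit of ergodic measures. The proof starts from the definition, relies only on textbook facts about measures, and does not use surjectivity.

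We approximate an invariant measure by a block of $p$ points made of long orbit segments, and we trace many repetitions of this block. The tracing error is a Birkhoff average of a single continuous function under $T^p$, so that function has a small integral with respect to some $T^p$-ergodic measure. Averaging this measure over $p$ steps gives the required ergodic measure for $T$.
\end{abstract}

\maketitle

\section{Introduction}

Ergodic measures are the extreme points of the simplex of invariant measures, and yet in many systems they come arbitrarily close to every point of that simplex. For full shifts this goes back to Ville \cite{Ville} and Parthasarathy \cite{Par61}. In 1961, Poulsen \cite{Poulsen} met the same phenomenon in convex geometry, and in 1978 Lindenstrauss, Olsen, and Sternfeld \cite{LOS78} showed that, up to affine homeomorphism, his example is the only non-trivial metrisable Choquet simplex with dense extreme points. Thus, unless the system is uniquely ergodic, density of ergodic measures identifies its simplex as the Poulsen simplex.

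The classical route to density is due to Sigmund \cite{Sig70,Sig74} and rests on Bowen's specification property. One chooses finitely many orbit segments that together imitate a given invariant measure, repeats them periodically, and traces the result by an orbit. Variants of this argument work under weaker hypotheses (see, for example, \cite{PS05}). They produce a subsystem all of whose invariant measures lie near the given one.

Kamae's vague specification property \cite{Kamae} provides tracing only on average. Can and Trilles \cite{CT} identified it with the asymptotic average shadowing property of Gu \cite{Gu}, which for surjective systems follows from weak specification and from almost specification \cite{KKO14,KLO17}. Tracing on average is enough to give every invariant measure a generic point \cite{DTY,Kamae,KLO17}. It cannot be expected to give subsystems, because there are non-trivial minimal systems with vague specification \cite{CKKK,CT}.

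Bulda\u{g}, Jacelon, and Kwietniak \cite{BJK} nevertheless proved that ergodic measures are dense for every surjective system with vague specification. Extending a method that Konieczny, Kupsa, and Kwietniak \cite{KKK} devised for shift spaces, they approximate the natural extension by systems of $\delta$-chains. They deduce chain mixing and average shadowing from \cite{CT,KKO14}, show that the approximating systems have periodic specification, and apply Sigmund's theorem to these systems. Density is then carried to the limit by a Hausdorff version of the joining metric $\bar\rho$ of \cite{BCKO}. Can and Kulczycki \cite[Theorem 3.11]{CK} later noticed that the same proof covers surjective systems with the average shadowing property. We are not aware of any other proof.

In this paper we show that periodic repetition leads to the theorem directly, provided that one looks for a single ergodic measure in place of a subsystem. The difficulty is that a measure close to a target may have all its ergodic components far from that target. An inequality $\int h\dd\lambda\le\eps$, on the other hand, always passes to some ergodic component of $\lambda$. Tracing a sequence of period $p$ yields an inequality of exactly this kind for the map $T^p$, and that inequality by itself forces closeness to the target (Lemma~\ref{lem:back}). As a result we need no natural extension, chain mixing, approximating systems, or metric $\bar\rho$. Nor do we use Sigmund's theorem or any theorem relating the various tracing properties. We do not recover the convergence of simplices that \cite{BJK} establishes along the way.

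The ingredients have precedents. Repeating a block of orbit segments is the idea of Sigmund recalled above. Lemma~\ref{lem:back} may be viewed as the periodic case of the joining argument of \cite{BCKO,BJK,KKK}, a case in which the joining reduces to a $T^p$-invariant measure on $X$. Its first step is standard in ergodic optimisation \cite{Jenkinson}. Concatenating badly traced blocks, as we do in the proof of Theorem~\ref{thm:main}, is the idea used in \cite{KKO14,WOC} to derive average shadowing from its asymptotic version. Our contribution is the observation that these elementary steps already make a complete proof.

\section{Definitions and notation}

Throughout, a \emph{topological dynamical system} $(X,T)$ consists of a nonempty compact metric space $(X,\rho)$, normalised so that $\rho\le 1$, and a continuous map $T\colon X\to X$, which need not be onto. The symbols $\meas(X)\supseteq\MTX\supseteq\MTeX$ stand for the sets of all, all $T$-invariant, and all ergodic $T$-invariant Borel probability measures on $X$. We write $\dirac_x$ for the point mass at $x$ and $T_*\mu=\mu\circ T^{-1}$ for the push-forward of $\mu$.

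A \emph{block} of \emph{length} $|w|=p\ge1$ is a finite sequence $w=(x_0,\dots,x_{p-1})$ in $X$. Its \emph{empirical measure} and the \emph{error} with which a point $z\in X$ traces it are
\[
m(w)=\frac1p\sum_{j=0}^{p-1}\dirac_{x_j}
\qquad\text{and}\qquad
\err(z,w)=\frac1p\sum_{j=0}^{p-1}\rho(T^j(z),x_j).
\]
We call $w$ \emph{$\eps$-traceable} if $\err(z,w)\le\eps$ for some $z\in X$. Juxtaposition denotes concatenation, and the \emph{power} $w^r$ consists of $r$ consecutive copies of $w$. An \emph{orbit segment} of length $n$ is a block $(y,T(y),\dots,T^{n-1}(y))$.

The following three facts are all that we quote (see \cite[Chapter 11]{Dudley} and \cite[Sections 6.1--6.2]{Walters}).
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The weak$^*$ topology on $\meas(X)$ is compact and is induced by the metric
\[
W(\mu,\nu)=\sup\left\{\left|\int f\dd\mu-\int f\dd\nu\right| : f\colon X\to\R\text{ is $1$-Lipschitz}\right\}.
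\]
\item\label{F2} The measures $\frac1k\sum_{i=1}^k\dirac_{y_i}$, where $k\ge1$ and $y_1,\dots,y_k\in X$ need not be distinct, are dense in $\meas(X)$.
\item\label{F3} (Ergodic decomposition.) If $R\colon X\to X$ is continuous, then every $R$-invariant measure is an integral of $R$-ergodic ones. In particular, if $h\colon X\to\R$ is continuous and $\int h\dd\lambda\le\eps$ for some $R$-invariant $\lambda\in\meas(X)$, then the same holds for some $R$-ergodic $\lambda\in\meas(X)$.
\end{enumerate}

Let $X^{\N_0}$ carry the product topology and the left shift $S$, and let $\Gamma_T\subseteq X^{\N_0}$ be the set of all orbits $(T^j(z))_{j\ge0}$. The \emph{density} of $J\subseteq\N_0$ is $\lim_{N\to\infty}\#(J\cap[0,N))/N$, when this limit exists. The next definition is Kamae's \cite{Kamae}, in the terminology of \cite{CT}.

\begin{defn}
A sequence $x=(x_j)_{j\ge0}$ in $X$ is a \emph{vague pseudo-orbit} if the set $\{j: S^j(x)\in U\}$ has density one for every open set $U\supseteq\Gamma_T$. The system $(X,T)$ has the \emph{vague specification property} if each vague pseudo-orbit $x$ admits a point $z\in X$ with
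\begin{equation}\label{eq:trace}
\lim_{N\to\infty}\frac1N\sum_{j=0}^{N-1}\rho(T^j(z),x_j)=0.
\end{equation}
\end{defn}

As $\rho$ is bounded, \eqref{eq:trace} is another way of saying that $\{j:\rho(T^j(z),x_j)<\eps\}$ has density one for every $\eps>0$. We will only need to trace sequences of a special form, for which we borrow the name used in \cite{Dow}.

\begin{defn}
A \emph{quasi-orbit} is an infinite concatenation of orbit segments whose lengths tend to infinity.
\end{defn}

\begin{lemma}\label{lem:quasi}
Every quasi-orbit $x$ is a vague pseudo-orbit.
\end{lemma}

\begin{proof}
The set $J=\{j:x_{j+1}\ne T(x_j)\}$ contains only final positions of segments, so it has density zero. Let $U\supseteq\Gamma_T$ be open. The compact sets
\[
F_k=\{y\in X^{\N_0}: y_{i+1}=T(y_i)\text{ for }0\le i<k\}
\]
decrease to $\Gamma_T$, so $F_k\subseteq U$ for some $k$. Hence $S^j(x)\in U$ unless $[j,j+k)$ meets $J$, and the set of such $j$ has density zero.
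\end{proof}

\section{From measures to blocks and back}

Both lemmas of this section hold for an arbitrary topological dynamical system $(X,T)$. The first one replaces an invariant measure by a block.

\begin{lemma}\label{lem:forth}
For every $\mu\in\MTX$, $\eps>0$, and $n\ge1$ there is a finite concatenation $w$ of orbit segments of length $n$ such that $W(m(w),\mu)<\eps$.
\end{lemma}

\begin{proof}
The map $A(\eta)=\frac1n\sum_{j=0}^{n-1}T^j_*\eta$ is continuous on $\meas(X)$ and fixes $\mu$. By \ref{F2}, there is $\eta=\frac1k\sum_{i=1}^k\dirac_{y_i}$ with $W(A(\eta),\mu)<\eps$. Let $w$ be the concatenation of the orbit segments of length $n$ starting at $y_1,\dots,y_k$. Then $m(w)=A(\eta)$.
\end{proof}

The second lemma, which is the key step, replaces a block by an ergodic measure.

\begin{lemma}\label{lem:back}
Let $w$ be a block and $\eps>0$. If $w^r$ is $\eps$-traceable for infinitely many $r$, then there is $\nu\in\MTeX$ such that $W(\nu,m(w))\le\eps$.
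\end{lemma}

\begin{proof}
Write $w=(x_0,\dots,x_{p-1})$, and consider the map $R=T^p$ and the continuous function $h(z)=\err(z,w)$. For infinitely many $r$ there is $z_r\in X$ with
\[
\frac1r\sum_{i=0}^{r-1}h(R^i(z_r))=\err(z_r,w^r)\le\eps.
\]
In other words, $\lambda_r=\frac1r\sum_{i=0}^{r-1}\dirac_{R^i(z_r)}$ satisfies $\int h\dd\lambda_r\le\eps$. Any weak$^*$ limit point of these measures as $r\to\infty$ satisfies the same inequality, and it is $R$-invariant because $R_*\lambda_r-\lambda_r=(\dirac_{R^r(z_r)}-\dirac_{z_r})/r$. By \ref{F3}, there is an $R$-ergodic measure $\lambda$ with $\int h\dd\lambda\le\eps$. Put
\[
\nu=\frac1p\sum_{j=0}^{p-1}T^j_*\lambda.
\]
Since $T^p_*\lambda=\lambda$, the measure $\nu$ is $T$-invariant. If $E$ is a Borel set with $T^{-1}(E)=E$, then $\nu(E)=\lambda(E)$ and $R^{-1}(E)=E$, so $\nu(E)\in\{0,1\}$. Thus $\nu$ is ergodic. Finally, every $1$-Lipschitz function $f$ satisfies
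\begin{align*}
\left|\int f\dd\nu-\int f\dd m(w)\right|
&=\left|\int\frac1p\sum_{j=0}^{p-1}\bigl(f(T^j(z))-f(x_j)\bigr)\dd\lambda(z)\right|\\
&\le\int h\dd\lambda\le\eps.\qedhere
\end{align*}
\end{proof}

\section{Main results}

We can now prove the main theorem of \cite{BJK}, without assuming that $T$ is onto.

\begin{thm}\label{thm:main}
Let $(X,T)$ be a topological dynamical system with the vague specification property. Then $\MTeX$ is weak$^*$ dense in $\MTX$.
\end{thm}

\begin{proof}
Fix $\mu\in\MTX$ and $\eps>0$. For each $n\ge1$, Lemma~\ref{lem:forth} gives a concatenation $w_n$ of orbit segments of length $n$ with $W(m(w_n),\mu)<\eps$. It suffices to show that some $w_n$ has infinitely many $\eps$-traceable powers, since Lemma~\ref{lem:back} then gives $\nu\in\MTeX$ with $W(\nu,\mu)<2\eps$.

Suppose that each $w_n$ has only finitely many $\eps$-traceable powers. Inductively, choose a power $u_n$ of $w_n$ that is not $\eps$-traceable and satisfies $|u_n|\ge N_{n-1}$, where $N_0=0$ and $N_n=|u_1|+\dots+|u_n|$. The sequence $x=u_1u_2u_3\dots$ is a quasi-orbit, so by Lemma~\ref{lem:quasi} some $z\in X$ satisfies \eqref{eq:trace}. But $u_n$ occupies the positions $[N_{n-1},N_n)$ of $x$ and $|u_n|\ge N_n/2$. Hence for every $n$ we have
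\[
\frac1{N_n}\sum_{j=0}^{N_n-1}\rho(T^j(z),x_j)\ge\frac{|u_n|}{N_n}\err\bigl(T^{N_{n-1}}(z),u_n\bigr)>\frac\eps2,
\]
which contradicts \eqref{eq:trace}.
\end{proof}

The paper \cite{BJK} handles vague specification through the equivalent \emph{asymptotic average shadowing property}, which asks for a point $z$ satisfying \eqref{eq:trace} whenever $\frac1N\sum_{j<N}\rho(T(x_j),x_{j+1})\to0$. Quasi-orbits meet this condition, because the summands vanish outside a set of density zero. The proof above therefore works under either definition, with no appeal to their equivalence.

We close by noting that the same two lemmas give the extension of Can and Kulczycki \cite[Theorem 3.11]{CK}, again without surjectivity. A sequence $(x_j)_{j\ge0}$ is a \emph{$\delta$-average pseudo-orbit} if, for some $n$, the mean of $\rho(T(x_j),x_{j+1})$ over any $n$ or more consecutive indices is less than $\delta$. The \emph{average shadowing property} means that for each $\eps>0$ there is $\delta>0$ such that each $\delta$-average pseudo-orbit admits $z\in X$ with $\limsup_{N\to\infty}\frac1N\sum_{j<N}\rho(T^j(z),x_j)<\eps$.

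\begin{prop}
Let $(X,T)$ be a topological dynamical system with the average shadowing property. Then $\MTeX$ is weak$^*$ dense in $\MTX$.
\end{prop}

\begin{proof}
Given $\mu\in\MTX$ and $\eps>0$, take $\delta$ as above, an integer $n>2/\delta$, and $w$ from Lemma~\ref{lem:forth}. Let $x=www\dots$. Among any $N\ge n$ consecutive indices $j$, at most $\lceil N/n\rceil\le 2N/n<\delta N$ satisfy $x_{j+1}\ne T(x_j)$. So $x$ is a $\delta$-average pseudo-orbit, and some $z\in X$ has $\err(z,w^r)<\eps$ for all large $r$. Lemma~\ref{lem:back} gives $\nu\in\MTeX$ with $W(\nu,\mu)<2\eps$.
\end{proof}

\end{document}
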